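# Generalised lattice modules: sharp effective finiteness and the growth of all Betti numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manjunath and Smith proved that the generalised lattice modules $M_L^{(k)}$ of a positive lattice of corank one fall into finitely many classes up to twist. We strengthen this in two ways. In corank one, we describe the modules beyond an explicit threshold of optimal order, prove eventual periodicity, and replace the exponential bound on the number of classes by a polynomial one. This answers a question of Woods. In arbitrary corank, we determine the order of growth in $k$ of every Betti number of $M_L^{(k)}$. As consequences, we characterise the lattices for which the finiteness theorem holds and find the optimal order of the radius in the Neighbourhood Theorem.

## 1. Introduction

Write $\mathbb N=\{0,1,\dots\}$, $[n]=\{1,\dots,n\}$ and $S=\Bbbk[\mathbf x_1,\dots,\mathbf x_n]$, where $\Bbbk$ is any field. Inequalities and maxima of vectors are coordinatewise.

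Let $L\subset\mathbb Z^n$ be a lattice of rank $r\ge1$ that is *positive*, meaning $L\cap\mathbb N^n=\{0\}$. Put
$$V=\mathbb RL,\qquad P_w=\{x\in V:x\le w\},\qquad Z_w=P_w\cap L,\qquad h(w)=|Z_w|.$$
Each $P_w$ is compact. For $w\in\mathbb Z^n$, the number $h(w)$ counts the points of $\mathbb N^n$ in $w+L$.

The $k$-th lattice module $M^{(k)}=M_L^{(k)}$ is spanned by the Laurent monomials $\mathbf x^w$ with $h(w)\ge k$. Two such modules lie in the same *twist class* if one is a Laurent monomial times the other. The Betti numbers of $M^{(k)}$ over the group algebra $S[L]$ are
$$\beta_i(k)=\sum_{w\in\mathbb Z^n/L}\dim\operatorname{Tor}_i^S(M^{(k)},\Bbbk)_w .$$

The setting of [MS] is *corank one*: $L$ has finite index $N$ in $a^\perp\cap\mathbb Z^n$, where $a_1,\dots,a_n$ are positive integers with greatest common divisor $1$. In that case put $\deg w=a\cdot w$ and
$$m_k=\min\{\deg w:h(w)\ge k\},\qquad F_k=\max\{\deg w:h(w)<k\},$$
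with $w$ ranging over $\mathbb Z^n$. The number $F_k$ is the $k$-th Frobenius number.

### Previous results

* **Corank one.** Manjunath and Smith [MS] proved that there are finitely many twist classes, and deduced that $F_{k+1}-F_k$ takes finitely many values. They bound the number of classes by the number of antichains in their structure poset. This bound is at least $2^{N\min a_i}$ when $N\min a_i\ge2$, since the cosets of degree $0,\dots,\min a_i-1$ form an antichain. Their Neighbourhood Theorem obtains the generators of $M^{(k)}$ from a ball of radius $k-1$ in a Cayley graph of $L$.
* **Corank one with $N=1$.** Woods [W] determined the level sets of $h$ in all sufficiently large degrees. The underlying eventual monotonicity goes back to Bateman and Erdős [BE]. Woods's results imply parts (1)–(3) of Theorem A below for $N=1$, with an unspecified threshold. The first open question in [W] asks for a bound on that threshold.
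* **Higher corank.** When $L$ is the integer kernel of a matrix, Aliev, De Loera and Louveaux [ADL] proved that the set of right-hand sides with at least $k$ nonnegative integer solutions is finitely generated. That is, $\beta_0(k)<\infty$. I know of no earlier determination of the growth of $\beta_i(k)$.

### New results

In corank one, let $d_i$ be the greatest common divisor of the $i$-th coordinates of the points of $L$. Put
$$\Lambda=\bigoplus_i d_i\mathbb Z,\qquad p=\gcd_i(a_id_i),\qquad \kappa=\sum_i(d_i-1)a_i,$$
$$Q=N\max_{i\ne j}a_ia_j,\qquad T=2n^3Q^2.$$

**Theorem A.** *Let $L$ have corank one and arbitrary index $N$.*

1. *If $u,w\in\Lambda$, $\deg u<\deg w$ and $\deg w\ge T$, then $h(u)<h(w)$.*
2. *Suppose $m_k\ge T$, which holds if $k>T^{n-1}$. Then $M^{(k)}$ is generated by all $\mathbf x^w$ with $w\in\Lambda$ and $\deg w>m_k$, together with some of those with $w\in\Lambda$ and $\deg w=m_k$. Moreover,*
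$$F_k-m_k\in\{\kappa-p,\kappa\},\qquad F_{k+1}-F_k\in\{0,p\}.$$
3. *List the distinct modules $M^{(k)}$ as $M_1\supsetneq M_2\supsetneq\cdots$. There are $\varpi\ge1$ and $\tau\in\mathbb Z^n$ such that $M_{j+\varpi}=\mathbf x^\tau M_j$ for all large $j$.*
4. *The total number of twist classes is at most*
$$2n^3NQ^2+\min\{2^{N-1},\ nN^3\operatorname{lcm}(a_1,\dots,a_n)\}.$$
5. *For each $n\ge3$ there are infinitely many $a$, with $N=1$, for which (1) and (2) fail if $T$ is replaced by $(n-2)Q^2/9$.*

Thus for each fixed $n\ge 3$ the worst-case threshold has order exactly $Q^2$. The bound in (4) is polynomial in $N$ and $a$ for fixed $n$. For $N=1$ it is at most $2n^3(\max a_i)^4+1$.

Now let $L$ have any corank. For $I\subseteq[n]$ put $V_I=\{x\in V:x_i=0\text{ for }i\in I\}$. Call $I$ *balanced* if every $x\in V$ with $x_i\le0$ for all $i\in I$ lies in $V_I$. By Stiemke's lemma, this means that some relation $\sum_{i\in I}c_ix_i=0$ with all $c_i>0$ holds on $V$. Both $\emptyset$ and $[n]$ are balanced.

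A *facial subspace* is a nonzero $V_I$ with $I$ balanced. For such a subspace $W$, let $s(W)$ be the number of distinct rays in $W^*$ spanned by the nonzero coordinate functionals $x_i|_W$. These functionals span $W^*$ and satisfy a positive relation, so $s(W)\ge\dim W+1$. Define
$$s=s(V),\qquad \gamma=\max_{W\text{ facial}}\frac{s(W)-1}{\dim W}\ \ge1 .$$
Let $b$ be the largest number of terms in a strictly increasing chain of facial subspaces that all attain this maximum.

Constants implied by $O,\ll,\asymp$ depend only on $L$ and on choices fixed in terms of $L$.

**Theorem B.** *For every positive lattice $L$ and every $0\le i\le s-1$,*
$$\beta_i(k)\asymp k^{\gamma-1}(\log k)^{b-1}\qquad(k\to\infty).$$
*For $i\ge s$ we have $\beta_i(k)=0$.*

**Corollary C.** *The modules $M^{(k)}$ form finitely many twist classes if and only if $s=r+1$. Otherwise $\beta_0(k)\gg k^{1/r}$.*

Fix a finite generating set of $L$, for example the one used in [MS]. Let $R(k)$ be the least $R$ such that every minimal generator of $M^{(k)}$ is an $L$-translate of $\mathbf x^{\max Z}$ for some set $Z$ of $k$ lattice points of word length at most $R$.

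**Corollary D.** *We have $R(k)\asymp k^{1/\delta}$, where $\delta$ is the least dimension of a facial subspace. In corank one, $R(k)\asymp k^{1/(n-1)}$.*

## 2. A reduction

Call $L$ *reduced* if its coordinate functionals $L\to\mathbb Z$ are surjective and pairwise distinct. In that case $s=n$. The following construction extends the reduction used in [W].

Let $\xi_1,\dots,\xi_s:L\to\mathbb Z$ be the surjective functionals that span the coordinate rays. There are nonzero $u_1,\dots,u_s\in\mathbb N^n$ with disjoint supports such that $z=\sum_j\xi_j(z)u_j$ for all $z\in L$. The lattice
$$L'=\{(\xi_1(z),\dots,\xi_s(z)):z\in L\}$$
is positive and reduced. The injection $\mathbb Z^s\to\mathbb Z^n$, $e_j\mapsto u_j$, maps $L'$ onto $L$ and commutes with maxima. It identifies the facial subspaces and preserves $s(W)$.

The module $M_L^{(k)}$ is generated by the monomials $\mathbf x^{\max Z}$ with $Z\subset L$ and $|Z|=k$. Also, $S$ is free over the polynomial ring $S'=\Bbbk[\mathbf x^{u_1},\dots,\mathbf x^{u_s}]$. Hence
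$$M_L^{(k)}=M_{L'}^{(k)}\otimes_{S'}S. \tag{2.1}$$
By flat base change, minimal generators correspond and the Betti numbers agree. So it suffices to prove Theorem B and Corollary D for reduced lattices.

## 3. Proof of Theorem A

Here $s=n$ and $u_i=d_ie_i$. The lattice $L'$ has weights $a_i'=a_id_i/p$ and some index $N'$.

The group $\mathbb Z^n/(L+\mathbb Ze_i)$ has order $Na_i$. Comparing with $L'$ gives $Na_i=N'a_i'\prod_{l\ne i}d_l$. Therefore $N'a_i'a_j'\le Na_ia_j/p$ for $i\ne j$, and the threshold $T'$ of $L'$ satisfies $pT'\le T$. So in proving part (1) we may assume that $L$ is reduced.

### Part (1)

If $Q=1$, then $h(w)=\binom{t+n-1}{n-1}$ for $t=\deg w\ge0$, and the claim is clear. This covers $n=2$, where the only reduced lattice is $\mathbb Z(1,-1)$. Assume $n\ge3$ and $Q\ge2$.

**An exact formula.** Let $G=\mathbb Z^n/L$. For a unitary character $\chi$ of $G$, write $\chi_i=\chi(e_i)$ and $J(\chi)=\{i:\chi_i=1\}$. We use the following version of Sylvester's decomposition into waves. For $c\in G$ of degree $t\ge0$,
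$$h(c)=\frac1N\sum_{J(\chi)\neq\emptyset}\overline{\chi(c)}\,R_\chi(t),\qquad R_\chi(t)=\operatorname*{Res}_{z=0}\frac{e^{tz}}{\prod_i(1-\chi_ie^{-a_iz})}. \tag{3.1}$$

To prove it, extend each of the $N$ characters of the torsion subgroup to a unitary character $\psi$ of $G$. Orthogonality gives
$$h(c)=\frac1N\sum_\psi\overline{\psi(c)}\,[X^t]\prod_i(1-\psi_iX^{a_i})^{-1}.$$
Evaluate each coefficient by the residue theorem, substituting $X=\xi e^{-z}$ at each pole $\xi$ on the unit circle. Every unitary character of $G$ is uniquely of the form $\psi\,\xi^{\deg}$, and (3.1) follows.

**A single wave.** Let $J=J(\chi)\neq\emptyset$, fix $l\in J$, and put
$$\phi(z)=\frac{z^{|J|}}{\prod_i(1-\chi_ie^{-a_iz})},\qquad \phi(0)=\prod_{i\in J}\frac1{a_i}\prod_{i\notin J}\frac1{1-\chi_i}.$$
The order of $\chi$ divides $Na_l$, so $|1-\chi_i|\ge4/(Na_l)$ for $i\notin J$. The quotient $\phi(0)/\phi(z)$ is the product of the factors
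$$\frac{1-e^{-a_iz}}{a_iz}\quad(i\in J),\qquad \frac{1-\chi_ie^{-a_iz}}{1-\chi_i}\quad(i\notin J).$$
For $|z|\le1/(2nQ)$, each factor is within $Q|z|\le 1/(2n)$ of $1$. Thus $|\phi(z)|\le2|\phi(0)|$ on this disc. By Cauchy's estimate, the $j$-th Taylor coefficient of $\phi$ has modulus at most $2|\phi(0)|(2nQ)^j$.

Hence, for $0\le f\le n-1$ and $\eta:=2n(n-1)Q/t<1$,
$$[z^f]\,e^{tz}\phi(z)=\phi(0)\frac{t^f}{f!}(1+\theta),\qquad |\theta|\le\frac{2\eta}{1-\eta}. \tag{3.2}$$

Let $t\ge T_0:=n^3Q^2$. Then $\eta\le2/9$ and $|\theta|\le4/7$. Let $P(t)=R_1(t)/N$ be the contribution of the trivial character, and put
$$D(t)=\frac{t^{n-2}}{(n-2)!\,Na_1\cdots a_n}.$$
Taking $f=n-2$ in (3.2) gives $P'(t)\ge\frac37D(t)$.

**The nontrivial waves.** A nontrivial $\chi$ has $\mu:=n-|J(\chi)|\ge2$. Indeed, if $\chi_j=1$ for all $j\ne i$, then evaluating $\chi$ at a point of $L$ with $i$-th coordinate $1$ gives $\chi_i=1$. By (3.2),
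$$\frac{|R_\chi(t)|}{N}\le\frac{11}7D(t)\Big(\frac nt\Big)^{\mu-1}\prod_{i\notin J}\frac{a_i}{|1-\chi_i|}.$$

Summing over the $q$-th roots of unity $\zeta\ne1$, one has $\sum|1-\zeta|^{-2}=(q^2-1)/12$. Since $|1-\zeta|\ge4/q$, it follows that $\sum|1-\zeta|^{-\mu}\le\frac43(q/4)^\mu$.

Fix $J$ and $l\in J$. The characters with $\chi_l=1$ form a group of order $Na_l$. On this group, $\chi_i$ takes each $q$-th root of unity exactly $Na_l/q$ times, for some $q\mid Na_l$. By the arithmetic–geometric mean inequality,
$$\sum_{J(\chi)=J}\ \prod_{i\notin J}\frac{a_i}{|1-\chi_i|}\le\frac1\mu\sum_{i\notin J}\ \sum_{\chi_l=1,\ \chi_i\ne1}\frac{a_i^\mu}{|1-\chi_i|^\mu}\le\frac43\Big(\frac Q4\Big)^\mu .$$
Summing over $J$ gives
$$|h(c)-P(t)|\le\frac{44}{21}D(t)\sum_{\mu\ge2}\frac{n^\mu}{\mu!}\Big(\frac nt\Big)^{\mu-1}\Big(\frac Q4\Big)^\mu\le\frac{D(t)}{14}.$$
For the last inequality, the first term of the series is at most $1/32$, and the ratios of consecutive terms are at most $1/72$.

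**Conclusion.** We have $D(t+1)\le2D(t)$. So if $\deg c=t\ge T_0$ and $\deg c'=t+1$, then
$$h(c')-h(c)\ge\Big(\frac37-\frac3{14}\Big)D(t)>0.$$
This proves (1) when $\deg u\ge T_0$. If $\deg u<T_0$, add copies of $e_1$ until the degree lies in $[T_0,T_0+a_1)\subseteq[T_0,T)$. This does not decrease $h$, so (1) follows in general.

### Part (2)

Return to a general $L$ of corank one. If $\deg w<T$, then $h(w)\le T^{n-1}$, because a nonnegative vector of given degree is determined by $n-1$ of its coordinates. So $k>T^{n-1}$ implies $m_k\ge T$.

Rounding each $w_i$ down to a multiple of $d_i$ does not change $h(w)$. Hence $M^{(k)}$ is generated by monomials with exponents in $\Lambda$, and
$$F_k=F_k'+\kappa,\qquad\text{where } F_k'=\max\{\deg w:w\in\Lambda,\ h(w)<k\}.$$
Also $\deg\Lambda=p\mathbb Z$. If $m_k\ge T$, part (1) shows that $h(w)\ge k+1$ for every $w\in\Lambda$ of degree greater than $m_k$. This gives the stated generators, and
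$$m_k-p\le F_k'\le F_{k+1}'\le m_k.$$
Both assertions about $F_k$ follow.

### Parts (3) and (4)

Let $G'=\Lambda/L$, and let $\Theta$ be its torsion subgroup, so $|\Theta|\le N$. For $c\in G'$ put
$$E(c)=\{c'\in G':h(c')\ge h(c)\},\qquad X(c)=\{\vartheta\in\Theta:h(c+\vartheta)\ge h(c)\}.$$
The modules $M^{(k)}$ correspond exactly to the sets $E(c)$ with $h(c)\ge1$: given $k$, take $c$ minimising $h$ subject to $h(c)\ge k$.

At most $NT$ elements $c$ have $0\le\deg c<T$. For $\deg c\ge T$, part (1) gives
$$E(c)-c=X(c)\cup\{c'\in G':\deg c'>0\}. \tag{3.3}$$
So it remains to count the sets $X(c)$. They contain $0$, so there are at most $2^{N-1}$ of them.

Let $A=\operatorname{lcm}(a_1,\dots,a_n)$. The vectors $(NA/a_i)e_i$ are congruent modulo $L$. In particular they lie in $\Lambda$. Their common class $\tau$ has degree $NA$, and every character occurring in (3.1) for $L'$ is trivial on $\tau$. Thus, for $\deg c\ge0$, the function $j\mapsto h(c+j\tau)$ on $\mathbb N$ is a polynomial of degree at most $n-1$.

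It follows that each condition
$$h(c+\vartheta+j\tau)-h(c+j\tau)+\tfrac12>0$$
changes truth value at most $n-1$ times as $j$ grows. So $X(c+j\tau)$ takes at most $nN$ values and is eventually constant. At most $N^2A$ such progressions cover the elements of nonnegative degree. This proves (4).

By (3.3), we also get $E(c\pm\tau)=E(c)\pm\tau$ whenever $\deg c$ is large. Hence multiplication by $\mathbf x^\tau$ is an order-preserving bijection between two cofinite subsets of $\{M_1,M_2,\dots\}$. Such a bijection is eventually a shift of the index. The shift is positive because $\deg\tau>0$. This proves (3).

### Part (5)

Fix $n\ge3$. Take $N=1$ and $a=(q-2,q+2,q,\dots,q)$, with $q$ large and odd. In this subsection, implied constants depend only on $n$. All $d_i$ equal $1$, and $Q=q(q+2)$. Identify $G$ with $\mathbb Z$ by the degree.

The nontrivial $(q\pm2)$-th roots of unity give simple poles in (3.1). Their total contribution is therefore a real function $g(t)$ of period $q^2-4$. On some residue class we have $g(t+1)\le g(t)$. By the Chinese remainder theorem, choose $t$ in that class with
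$$q\mid t,\qquad 0\le t-\big((n-2)Q^2/9+Q\big)<q^3.$$

In (3.2) we now have $\theta=O(q^{-2})$. A nontrivial $q$-th root of unity $\zeta$ has $|J|=n-2$ and $\phi(0)=q^{2-n}|1-\zeta^2|^{-2}$. Pairing conjugates gives
$$\sum_{\zeta\ne1}\frac{\zeta^{-1}-1}{|1-\zeta^2|^2}=-\frac12\sum_{\zeta\ne1}\frac1{|1+\zeta|^2}=-\frac{q^2-1}8.$$
Since $\sum_{\zeta\ne1}|1-\zeta^2|^{-2}=O(q^2)$, formulas (3.1) and (3.2) yield
$$h(t+1)-h(t)\le\frac{t^{n-3}}{(n-3)!\,q^n}\Big(\frac t{n-2}-\frac{q^4}8+O(q^2)\Big).$$
This is negative because $t/(n-2)=q^4/9+O(q^3)$. So (1) fails with the smaller threshold.

For $k=h(t)$ we have $m_k\le t<F_k$, contrary to the conclusion of (2). Every integer at least $Q$ is a nonnegative combination of $q$ and $q+2$. Since $h(t+1)<k$, this forces $m_k>t+1-Q>(n-2)Q^2/9$. So (2) fails as well. ∎

## 4. The shape of the sets $Z_w$

In Sections 4–6 the lattice $L$ is reduced, of any corank.

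### Boxes

Let $B(X)$ denote the Euclidean unit ball of a subspace $X$. For rational subspaces $0=X_0\subseteq X_1\subseteq\dots\subseteq X_m$ and real numbers $\ell_1\ge\dots\ge\ell_m\ge1$, put
$$\mathcal B(X_\bullet,\ell)=\sum_j\ell_jB(X_j),\qquad \nu(X_\bullet,\ell)=\prod_j\ell_j^{\dim X_j-\dim X_{j-1}}.$$

**Lemma 1.** *Fix $X_\bullet$, a lattice $\Gamma\subset\mathbb Z^n$ spanning $X_m$, and $C>0$. The following hold uniformly in $\ell$.*

(a) *$|\Gamma\cap C\mathcal B|\asymp\nu$.*

(b) *If $\ell_m$ is large enough, then $|\Gamma\cap(y+C\mathcal B)|\gg\nu$ for all $y\in X_m$.*

(c) *If $x\in X_m$ and $\operatorname{dist}(x,X_{j-1})\le C\ell_j$ for all $j$, then $x\in C\mathcal B$.*

*Proof.* Choose a basis of $\Gamma$ adapted to the flag. Then $\mathcal B$ lies between two constant multiples of the coordinate box whose sides in the directions added at step $j$ have length $\ell_j$. This gives (a).

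For large $\ell_m$, the set $y+C\mathcal B$ contains a $\Gamma$-translate of $\frac C2\mathcal B$. This gives (b).

For (c), decompose $x$ orthogonally along the spaces $X_j\cap X_{j-1}^\perp$. ∎

The next lemma is the standard proximity argument of integer programming [CGST].

**Lemma 2.** *There is a constant $C_0$ with the following properties for $w,w'\in\mathbb Z^n$.*

(a) *If $Z_w\ne\emptyset$, every point of $P_w$ is within $C_0$ of $Z_w$.*

(b) *If $w-w'\in\{0,1\}^n$ and $Z_{w'}\neq\emptyset$, every point of $Z_w$ is within $C_0$ of $Z_{w'}$. In particular $h(w)\ll h(w')$.*

*Proof.* For each closed orthant $\mathcal O$, fix finitely many generators of the monoid $L\cap\mathcal O$. They also generate the cone $V\cap\mathcal O$.

(a) Given $y\in P_w$ and $z\in Z_w$, write $y-z$ as a nonnegative combination of the generators of one orthant. Round the coefficients down and add the result to $z$. We get a lattice point at bounded distance from $y$. Each of its coordinates lies between those of $z$ and $y$, so it is in $Z_w$.

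(b) Given $z\in Z_w$ and $z'\in Z_{w'}$, write $z'-z$ as a sum of generators of one orthant. For each $i$ with $z_i>w_i'$, and hence $z_i=w_i'+1$, select a summand with negative $i$-th coordinate. Add the selected summands, at most $n$ in number, to $z$. Each coordinate of the result lies between those of $z$ and $z'$, and each offending coordinate has dropped by at least $1$. So the result is in $Z_{w'}$. ∎

A *facial flag* is a chain $W_1\subsetneq\dots\subsetneq W_m=V$ of facial subspaces. We set $W_0=0$. There are finitely many facial flags.

**Lemma 3.** *If $w\in\mathbb Z^n$ and $Z_w\ne\emptyset$, there are a facial flag $W_\bullet$ and powers of two $\ell_1\ge\dots\ge\ell_m\ge1$ such that*
$$Z_w-Z_w\subseteq C\mathcal B(W_\bullet,\ell),\qquad \nu(W_\bullet,\ell)\ll h(w),$$
*where $C$ depends only on $L$.*

*Proof.* Put $\lambda_i=1+\max_{x\in P_w}(w_i-x_i)$. Averaging $n$ maximisers gives a point $y\in P_w$ with $w_i-y_i\ge(\lambda_i-1)/n$ for all $i$.

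For each unbalanced $I$, fix $x^I\in L$ whose coordinates in $I$ are nonpositive and not all zero. Fix $H\geq 2$ exceeding every $n\|x^I\|_\infty$.

Sort the $\lambda_i$ in decreasing order, and cut the list wherever the ratio of consecutive terms exceeds $H$. This partitions $[n]$ into blocks $I_1,\dots,I_m$. Let $\ell_j$ be the largest power of two not exceeding $\min_{i\in I_j}\lambda_i$. Then $\lambda_i\asymp\ell_j$ for $i\in I_j$.

We claim that $I=I_{j+1}\cup\dots\cup I_m$ is balanced for $1\le j<m$. Suppose not, and put $\lambda=\min_{i\notin I}\lambda_i$. Then
$$y+\frac{\lambda-1}{n\|x^I\|_\infty}\,x^I\in P_w.$$
For an $i\in I$ with $x_i^I\le-1$, this gives $\lambda_i\ge1+(\lambda-1)/H\ge\lambda/H$, contradicting the cut.

Put $W_j=V_{I_{j+1}\cup\dots\cup I_m}$. For $x\in V$ and any $I$, we have $\operatorname{dist}(x,V_I)\ll\max_{i\in I}|x_i|$. A point $x\in Z_w-Z_w$ has $|x_i|\le\lambda_i$, so $\operatorname{dist}(x,W_{j-1})\ll\ell_j$. Lemma 1(c) gives the inclusion.

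By Lemma 2(a), choose $z\in Z_w$ within $C_0$ of $y$. Then
$$w_i-z_i+1\ge\max\{1,(\lambda_i-1)/n-C_0\}\gg\lambda_i.$$
Points of $\mathcal B(W_\bullet,\ell)$ satisfy $|x_i|\le n\lambda_i$. So for a small constant $c>0$, every $x\in L\cap c\mathcal B(W_\bullet,\ell)$ has $x_i<w_i-z_i+1$ for all $i$. By integrality, $z+x\in Z_w$. Lemma 1(a) gives $h(w)\gg\nu$.

Finally, delete each index $j$ with $W_j=W_{j-1}$. This preserves $\nu$ and changes the box by at most a bounded factor. ∎

### Spaces of right-hand sides

For a facial subspace $W$, let $U(W)$ consist of the $w\in\mathbb R^n$ such that

* $w_i=0$ whenever $x_i|_W=0$, and
* $w_i=cw_j$ whenever $x_i|_W=c\,x_j|_W$ with $c>0$.

This is a rational subspace of dimension $s(W)$, and it contains a nonzero vector of $\mathbb N^n$. It contains $\max Y$ for every nonempty compact $Y\subset W$. It increases with $W$, and $U(V)=\mathbb R^n$.

For a facial flag, write
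$$U_j=U(W_j),\qquad r_j=\dim W_j,\qquad s_j=s(W_j),\qquad \rho_j=\ell_j/\ell_{j+1},$$
where $U_0=0$ and $\ell_{m+1}=1$. Then
$$\nu(W_\bullet,\ell)=\prod_j\rho_j^{\,r_j},\qquad \frac{\nu(U_\bullet,\ell)}{\ell_1}=\prod_j\rho_j^{\,s_j-1}. \tag{4.1}$$

## 5. The upper bound in Theorem B

Fix $k\ge2$. For $\sigma\subseteq[n]$ put $e_\sigma=\sum_{i\in\sigma}e_i$, and let
$$\Delta_w=\{\sigma\subseteq[n]:h(w-e_\sigma)\ge k\}.$$
The degree $w$ part of the Koszul complex of $M^{(k)}$ is the augmented chain complex of $\Delta_w$. This gives the standard formula (see [BS])
$$\operatorname{Tor}^S_i(M^{(k)},\Bbbk)_w\cong\widetilde H_{i-1}(\Delta_w;\Bbbk).$$
This space has dimension at most $2^n$, and it vanishes for $i\ge n=s$. Call $w$ an *$i$-th Betti degree* if the space is nonzero.

**Lemma 4.** *Every Betti degree $w$ satisfies $w=\max Z_w$ and $k\le h(w)\ll k$. For any nonzero $v\in\mathbb N^n$, each coset of $\mathbb Zv$ contains at most $2^n$ Betti degrees.*

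*Proof.* The complex $\Delta_w$ is neither void nor a cone. So $h(w)\ge k$, and for each $i$ there is $\sigma\not\ni i$ with
$$h(w-e_\sigma)\ge k>h(w-e_\sigma-e_i). \tag{5.1}$$
In particular some $z\in Z_w$ has $z_i=w_i$. Thus $w=\max Z_w$.

If every coordinate varies by at most $2C_0$ on $Z_w$, then $h(w)=O(1)$. Otherwise choose a coordinate $i$ that varies by more, and take $\sigma$ as in (5.1). By Lemma 2(b), the $i$-th coordinate is not constant on $Z_{w-e_\sigma}$. Hence $Z_{w-e_\sigma-e_i}\ne\emptyset$. A second use of Lemma 2(b) gives $h(w)\ll h(w-e_\sigma-e_i)<k$.

The complexes $\Delta_{w+jv}$ increase with $j$. If $v_i>0$ and $\sigma\in\Delta_w$, then $\sigma\cup\{i\}\in\Delta_{w+v}$. So if $\Delta_w=\Delta_{w+v}$, this complex is void or a cone. Each Betti degree in the coset therefore accounts for a strict increase, and there are at most $2^n$ strict increases. ∎

Let $\mathcal N$ be the set of Betti degrees in $\mathbb N^n$. Each $L$-orbit of Betti degrees has $h(w)\ge k$ members in $\mathbb N^n$. Hence
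$$\beta_i(k)\le2^n|\mathcal N|/k. \tag{5.2}$$

To each $w\in\mathcal N$ attach data $(W_\bullet,\ell)$ from Lemma 3. By Lemma 4, $\nu(W_\bullet,\ell)\ll k$. Since $0\in Z_w$, we have $Z_w\subseteq C\mathcal B(W_\bullet,\ell)$.

Orthogonal projection onto $W_{j-1}$ moves each point of $Z_w$ by $O(\ell_j)$. The maximum of the projected set lies in $U_{j-1}$. Since $w=\max Z_w$, we get $\operatorname{dist}(w,U_{j-1})\ll\ell_j$. Thus $w\in C'\mathcal B(U_\bullet,\ell)$ for a constant $C'$.

Fix a nonzero $v\in U_1\cap\mathbb N^n$. Any coset of $\mathbb Zv$ in $\mathbb Z^n$ that meets this box has at least $\ell_1$ points in $(C'+\|v\|)\mathcal B(U_\bullet,\ell)$. By Lemmas 1(a) and 4, the number of $w\in\mathcal N$ with the given data is
$$O\big(\nu(U_\bullet,\ell)/\ell_1\big).$$

Fix the flag. Write $\rho_j=2^{t_j}$ with $t_j\in\mathbb N$, and put $\varepsilon_j=\gamma r_j-(s_j-1)\ge0$. By (4.1), the flag contributes at most a constant times
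$$\sum_{0\le q\le\log_2k+O(1)}2^{\gamma q}\sum_{\substack{t\in\mathbb N^m\\ \sum r_jt_j=q}}2^{-\sum\varepsilon_jt_j}.$$
At most $b$ of the $\varepsilon_j$ vanish. Once the $t_j$ with $\varepsilon_j>0$ are fixed, there are at most $(q+1)^{b-1}$ choices for the rest. Summing the geometric series shows that the inner sum is $O((q+1)^{b-1})$.

Therefore $|\mathcal N|\ll k^\gamma(\log k)^{b-1}$, and (5.2) gives the upper bound.

## 6. The lower bound in Theorem B

We construct regions in which all the differences $h(w)-h(w-e_i)$ are controlled. In these regions, each crossing of the level $k$ produces Betti degrees of every index nearby.

**Lemma 5.** *For each facial subspace $W$ there are $v\in U(W)\cap\mathbb N^n$ and $\epsilon>0$ such that every $\omega\in v+\epsilon B(U(W))$ has the following properties.*

(a) *$\epsilon B(W)\subseteq P_\omega$.*

(b) *For each $i$ there is $y\in W$ with $y_i=\omega_i$ and $y+\epsilon B(W\cap e_i^\perp)\subseteq P_\omega$.*

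*Proof.* First let $\omega\in U(W)$ be close to $\omega^0=\max B(W)$. Property (a) holds for small $\epsilon$. So does (b) when $x_i|_W=0$, with $y=0$.

Otherwise let $y^0$ be the unit vector of $W$ that maximises $x_i$, and put $y=(\omega_i/\omega_i^0)y^0$. If $x_l|_W$ is a nonnegative multiple of $x_i|_W$, then $x_l=\omega_l$ on all of $y+(W\cap e_i^\perp)$, because $\omega\in U(W)$. For every other $l$, the strict Cauchy–Schwarz inequality gives $y_l^0<\omega_l^0$.

By continuity, (a) and (b) hold with a uniform $\epsilon$ on a neighbourhood of $\omega^0$ in $U(W)$. They persist when $\omega$ is multiplied by a positive integer. Take a rational point of the neighbourhood, clear denominators to obtain $v$, and decrease $\epsilon$ if necessary. Property (a) ensures $v\ge0$. ∎

Fix a facial flag $W_\bullet$. Take vectors $v^1,\dots,v^m$ and a common $\epsilon$ from Lemma 5, and put $v=v^1$. For $\theta\in\{\frac12,1\}$ define
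$$\mathcal R_\theta(\ell)=\sum_j\ell_jv^j+\theta\epsilon\,\mathcal B(U_\bullet,\ell).$$
Let $j(i)$ be the least $j$ with $x_i|_{W_j}\ne0$. Every $j\in[m]$ occurs as some $j(i)$, since $W_{j-1}$ is cut out of $V$ by coordinates. Renumber the coordinates so that $j(1)\le\dots\le j(n)$. Put
$$\nu=\nu(W_\bullet,\ell),\qquad \Phi_i=\nu/\ell_{j(i)},$$
so that $\Phi_1\le\dots\le\Phi_n$.

**Lemma 6.** *If $\ell_m$ is large enough, then for all $w\in\mathcal R_1(\ell)\cap\mathbb Z^n$ and all $i$,*
$$w_i\asymp\ell_{j(i)},\qquad h(w)\asymp\nu,\qquad h(w)-h(w-e_i)\asymp\Phi_i,$$
*with constants independent of $\ell$. In particular $w\in\mathbb N^n$.*

*Proof.* Write $w=\sum_j\ell_j\omega^j$ with $\omega^j\in v^j+\epsilon B(U_j)$. We have $\omega_i^j=0$ for $j<j(i)$. For $j\ge j(i)$, Lemma 5(a) gives $\omega_i^j\asymp1$. This proves the first estimate.

Write $W_{j-1}=V_I$ with $I$ balanced, taking $I=[n]$ when $j=1$. For $x\in P_w$ and $i\in I$, we have $x_i\le w_i\ll\ell_j$. The positive relation among these coordinates then gives $|x_i|\ll\ell_j$ for $i\in I$. So $\operatorname{dist}(x,W_{j-1})\ll\ell_j$. On the other hand, $P_w\supseteq\sum_j\ell_jP_{\omega^j}$. Lemmas 1(c) and 5(a) now give
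$$\epsilon\mathcal B(W_\bullet,\ell)\subseteq P_w\subseteq C\mathcal B(W_\bullet,\ell).$$
Hence $h(w)\asymp\nu$.

The difference $h(w)-h(w-e_i)$ is the size of $Y=\{z\in Z_w:z_i=w_i\}$. Fix $g\in L\cap W_{j(i)}$ with $g_i\ne0$. The sets $Y+tg$, for integers $0\le t\le\ell_{j(i)}$, are disjoint and lie in a constant multiple of $\mathcal B(W_\bullet,\ell)$. Thus $|Y|\ll\Phi_i$.

By Lemma 5(b), the face $P_w\cap\{x_i=w_i\}$ contains a translate of $\epsilon\mathcal B(W_\bullet\cap e_i^\perp,\ell)$. The hyperplane $x_i=w_i$ meets $L$, because $L$ is reduced. Lemma 1(b), applied to $L\cap e_i^\perp$, gives
$$|Y|\gg\nu(W_\bullet\cap e_i^\perp,\ell)=\Phi_i.\qquad∎$$

**Lemma 7.** *There is a constant $C_1$, independent of $k$ and $\ell$, such that the following holds when $\ell_m$ is large enough. Suppose $y\in\mathcal R_{1/2}(\ell)\cap\mathbb Z^n$ and $h(y)<k\le h(y+v)$. Then for each $0\le i\le n-1$ there is an $i$-th Betti degree in $\mathbb N^n$ within $C_1$ of $y$.*

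*Proof.* Since $U_m=\mathbb R^n$, the region $\mathcal R_1(\ell)$ contains the ball of radius $\epsilon\ell_m/2$ about $y$. All points used below lie within a distance of $y$ that is bounded independently of $k$ and $\ell$. So for large $\ell_m$ they lie in $\mathbb N^n$ and satisfy
$$c\Phi_l\le h(w)-h(w-e_l)\le C\Phi_l,$$
with fixed constants $c,C>0$ from Lemma 6.

The vector $v$ is supported on coordinates $l$ with $j(l)=1$. Hence $k-h(y)\le C\|v\|_1\Phi_1$.

Put $J=\{1,\dots,i+1\}$. Starting from $y$, add vectors $e_l$ with $l\in J$, one at a time, for as long as this is possible while keeping $h<k$. Each step raises $h$ by at least $c\Phi_1$. So after at most $C\|v\|_1/c$ steps we reach a point $y'$ with
$$h(y')<k\le h(y'+e_l)\qquad\text{for all }l\in J.$$

Put $u=y'+e_J$ and $t=\lceil nC/c\rceil$. Then $h(u)<k+nC\Phi_{i+1}$. For $l\notin J$ we have $\Phi_l\ge\Phi_{i+1}$, and therefore $h(u-te_l)<k$.

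Set $t_l=1$ for $l\in J$ and $t_l=t$ for $l\notin J$. We have shown that
$$\Big\{\sigma\subseteq[n]:h\Big(u-\sum_{l\in\sigma}t_le_l\Big)\ge k\Big\}=\{\sigma:\sigma\subsetneq J\}.$$
This is the boundary of an $i$-simplex. Its augmented chain complex is the degree $u$ part of the Koszul complex of $\mathbf x_1^{t_1},\dots,\mathbf x_n^{t_n}$ on $M^{(k)}$. Hence
$$\operatorname{Tor}_i^S\big(M^{(k)},S/(\mathbf x_1^{t_1},\dots,\mathbf x_n^{t_n})\big)_u\ne0.$$
The second module has a finite graded filtration whose quotients are copies of $\Bbbk$ in degrees $f$ with $0\le f_l<t_l$. By the long exact sequence, $\operatorname{Tor}_i^S(M^{(k)},\Bbbk)_{u-f}\ne0$ for one such $f$. ∎

**Counting the crossings.** Take a chain $W_1\subsetneq\dots\subsetneq W_b$ of facial subspaces attaining $\gamma$. Append $V$ if it is not already the last term. This gives a facial flag with $m\in\{b,b+1\}$.

Fix a large constant $D$ and a small constant $c_1>0$. For large $k$, choose $\ell$ through its ratios $\rho_j$ as follows.

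* For $2\le j\le b$, put $\rho_j=D^{t_j}$, with integers $1\le t_j\le\log k/(2n^2\log D)$.
* If $m=b+1$, put $\rho_m=D$.
* Determine $\rho_1$ by $\prod_j\rho_j^{r_j}=c_1k$.

There are $\gg(\log k)^{b-1}$ such choices. Since $\prod_{j\ge2}\rho_j^{r_j}\le D^nk^{1/2}$, we have $\rho_1\ge D$ for large $k$. Thus $\ell_1\ge\dots\ge\ell_m\ge D$, and Lemmas 6 and 7 apply. For small enough $c_1$, Lemma 6 gives $h<k$ on $\mathcal R_{1/2}(\ell)\cap\mathbb Z^n$.

The region $\mathcal R_{1/2}(\ell)$ contains $\gg\nu(U_\bullet,\ell)$ integer points and has diameter $O(\ell_1)$. So the number of cosets of $\mathbb Zv$ in $\mathbb Z^n$ that meet it is
$$\gg\frac{\nu(U_\bullet,\ell)}{\ell_1}\ge\prod_{j\le b}\rho_j^{\gamma r_j}\gg k^\gamma .$$

For $t\ge0$, adding $tv$ maps $\mathcal R_{1/2}(\ell)$ into $\mathcal R_{1/2}(\ell')$, where $\ell'=(\ell_1+t,\ell_2,\dots,\ell_m)$. Hence $h\to\infty$ along each of these cosets. The last point $y$ of the coset with $h(y)<k$ satisfies the hypotheses of Lemma 7 for some such $\ell'$.

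Different choices of $\ell$ give different points $y$. Indeed, $y_i\asymp\ell_{j(i)}$ whenever $j(i)\ge2$, with constants independent of $D$. The numbers $\ell_2,\dots,\ell_m$ are integer powers of $D$, so $y$ determines them once $D$ is large enough.

We have found $\gg k^\gamma(\log k)^{b-1}$ distinct points $y$. By Lemma 7, for each $0\le i\le n-1$ there are $\gg k^\gamma(\log k)^{b-1}$ distinct $i$-th Betti degrees in $\mathbb N^n$. By Lemma 4, each $L$-orbit contains $O(k)$ of them. Therefore
$$\beta_i(k)\gg k^{\gamma-1}(\log k)^{b-1}.$$
This completes the proof of Theorem B. ∎

## 7. The corollaries and some examples

*Proof of Corollary C.* If $s=r+1$, the reduced lattice $L'$ is positive of corank one. Theorem A(4) and (2.1) give finitely many twist classes.

If $s\ge r+2$, then $\gamma-1\ge(s-1)/r-1\ge1/r$. Theorem B gives $\beta_0(k)\gg k^{1/r}$. Since $\beta_0$ is finite and constant on twist classes, there are infinitely many classes. ∎

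*Proof of Corollary D.* Word length on $L$ is comparable to Euclidean length. Let $\mathbf x^w$ be a minimal generator. By minimality, every $k$-subset of $Z_w$ has maximum $w$. Lemmas 3 and 4 give $\operatorname{diam}Z_w\ll\ell_1$ and $\ell_1^\delta\le\nu(W_\bullet,\ell)\ll k$. Translating a point of $Z_w$ to the origin gives $R(k)\ll k^{1/\delta}$.

Conversely, let $W=V_I$ have dimension $\delta$, with $I$ balanced. Let $w'$ be the maximum of $k$ points of $L\cap W$. Then $w'_i=0$ for $i\in I$, so $Z_{w'}\subset W$. A minimal generator $\mathbf x^w$ dividing $\mathbf x^{w'}$ therefore has $Z_w\subset W$. Any $k\ge2$ points of $L\cap W$ have diameter $\gg k^{1/\delta}$, which gives the lower bound.

In corank one, the only linear relation among the coordinates is $a\cdot x=0$, up to scaling. So $V$ is the only facial subspace, and $\delta=n-1$. ∎

**Example 1: periodicity without constancy.** Let
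$$L=\{z\in\mathbb Z^3:z_1+z_2+z_3=0,\ z_2+2z_3\equiv0 \pmod 3\},$$
the Laplacian lattice of a triangle. Here $N=3$, and the two nontrivial character sums have generating function $1/(1-X^3)$. In degree $t\ge0$, the three cosets have equal values of $h$ if $3\nmid t$. If $3\mid t$, one value exceeds the other two by $1$. So $F_k-m_k$ takes both values $-1$ and $0$ infinitely often. Unlike in the case $N=1$, the twist class never stabilises.

**Example 2: contingency tables.** Let $L$ consist of the integer $e\times f$ matrices with zero row and column sums, where $e\ge2$ and $f\ge3$. The balanced sets are the supports of nonnegative matrices of the form $(y_i+z_j)$. So the facial subspaces correspond to the $e'\times f'$ subtables with $e',f'\ge2$.

The ratio $(s(W)-1)/\dim W$ is $1$ for a $2\times2$ subtable, and $5/2$ for a $2\times3$ or $3\times2$ subtable. In all other cases it is at most $1+\frac1{e'-1}+\frac1{f'-1}<\frac52$. Hence $\beta_i(k)\asymp k^{3/2}$ for all $0\le i<ef$, whatever the size of the table.

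**Example 3: every power of the logarithm occurs.** Let $L_0$ be a positive lattice of rank two with five coordinate rays, and let $L=L_0\oplus(\mathbb Z(1,-1))^{\oplus c}$. The facial subspaces of $L$ are the nonzero direct sums of facial or zero subspaces of the summands. Those containing $\mathbb RL_0$ have ratio $2$. The others are sums of lines and have ratio less than $2$. So $\gamma=2$, $b=c+1$, and $\beta_i(k)\asymp k(\log k)^c$ for $0\le i<5+2c$.
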